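\documentclass[11pt, a4paper, reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}
\newcommand{\resetclaim}{\setcounter{claim}{0}}
\newenvironment{proofclaim}{\begin{proof}[Proof of the claim]}{\end{proof}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\scal}[2]{\langle #1, #2 \rangle}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Nnod}{\mathcal{N}_{\mathrm{nod}}}
\newcommand{\cnod}{c_{\mathrm{nod}}}
\newcommand{\csol}{c_{\mathrm{sol}}}
\allowdisplaybreaks

\title[Nodal solutions for the critical Choquard equation]{Least action nodal solutions and energy doubling\\ for the critical Choquard equation}
\author{Claude}
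\date{Autonomous unpublished manuscript}
\keywords{Energy-critical Hartree equation; nodal Nehari set; energy doubling; concentration-compactness.}

\begin{document}

\begin{abstract}
We show that the order \(\alpha = 2\) of the Riesz potential is a threshold for the nodal solutions of the conformally invariant Choquard equation
\[
 -\Delta u = \bigl(I_\alpha \ast \abs{u}^p\bigr)\abs{u}^{p-2}u \quad\text{in \(\R^N\)},\qquad p = \tfrac{N+\alpha}{N-2}.
\]
For every \(\alpha \in (2,N)\) there is a least action nodal solution, and its action is less than twice that of the groundstate. When \(\alpha \le 2\) and \(p \ge 2\), every nodal solution has more than twice the action of the groundstate, and the infimum over the Nehari nodal set is not achieved. The lower bound persists for \(p<2\) if \(\alpha \le 2\) is close or equal to \(2\). In particular, the energy-critical Hartree equation has a minimiser on the Nehari nodal set if and only if \(N \ge 7\).
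\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the sign-changing solutions of lowest action of the critical Choquard equation
\begin{equation}
\label{eqC}
\tag{$\mathcal{C}_\alpha$}
 -\Delta u = \bigl(I_\alpha \ast \abs{u}^p\bigr)\abs{u}^{p-2}u \quad\text{in \(\R^N\)},\qquad p = \frac{N+\alpha}{N-2},
\end{equation}
where \(N \ge 3\), \(\alpha \in (0,N)\) and
\[
 I_\alpha(x) = \frac{A_\alpha}{\abs{x}^{N-\alpha}},\qquad
 A_\alpha = \frac{\Gamma(\frac{N-\alpha}{2})}{\Gamma(\frac{\alpha}{2})\pi^{N/2}2^\alpha}.
\]
For \(\alpha = N-4\) one has \(p=2\), and \eqref{eqC} is the stationary \emph{energy-critical Hartree equation} \cite{MWX,JLX}. For every \(\alpha\) the equation is conformally invariant. Its solutions are the profiles through which Choquard problems with critical growth lose compactness \cite{AFM,GHPS}; see \cite{Guide} for a survey of Choquard equations.

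We work in the space \(D = D^{1,2}(\R^N)\), with scalar product \(\scal{u}{v} = \int \nabla u\cdot\nabla v\) and norm \(\norm{\cdot}\). We write \(\abs{\cdot}_r\) for the norm of \(L^r(\R^N)\), and \(2^* = \frac{2N}{N-2}\). By a solution of \eqref{eqC} we mean a critical point in \(D\) of the action
\[
 \A(u) = \frac12\norm{u}^2 - \frac{1}{2p}\D(u),\qquad
 \D(u) = \int_{\R^N}\bigl(I_\alpha \ast \abs{u}^p\bigr)\abs{u}^p.
\]
The sharp Hardy--Littlewood--Sobolev and Sobolev inequalities \cite[theorems 4.3 and 8.3]{LL} give
\begin{equation}
\label{eqSharp}
 \D(u) \le H\abs{u}_{2^*}^{2p} \le E^{1-p}\norm{u}^{2p},
\end{equation}
where \(S\) is the Sobolev constant and
\[
 H = \frac{\Gamma(\frac{N-\alpha}{2})}{\Gamma(\frac{N+\alpha}{2})}\abs{\mathbb{S}^N}^{-\frac{\alpha}{N}},\qquad
 S = \frac{N(N-2)}{4}\abs{\mathbb{S}^N}^{\frac2N},\qquad
 E^{p-1} = \frac{S^p}{H}.
\]
The second inequality in \eqref{eqSharp} is an equality exactly for the \emph{bubbles} \(c\,(\lambda^2+\abs{x-a}^2)^{-(N-2)/2}\), and for them so is the first. Every nontrivial solution thus satisfies \(\norm{u}^2 = \D(u) \ge E\), and the groundstate level is
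\[
 c_0 = \Bigl(\frac12-\frac1{2p}\Bigr)E.
\]
When \(p \ge 2\), that is, when \(\alpha \ge N-4\), all positive solutions are bubbles \cite{DY,GHPS}.

A function \(u = u^+-u^-\) is called nodal if \(u^+ \ne 0 \ne u^-\). Two levels are attached to nodal solutions:
\[
 \csol = \inf\,\{\A(u) : u \text{ is a nodal solution}\},\qquad
 \cnod = \inf_{\Nnod}\A,
\]
where \(\Nnod\) is the \emph{Nehari nodal set} of the nodal functions \(u \in D\) such that \(\A'(u)u^+ = \A'(u)u^- = 0\). Clearly \(c_0 \le \cnod \le \csol\).

For the Yamabe equation \(-\Delta u = \abs{u}^{2^*-2}u\), the action of \(u\) is the sum of the actions of \(u^+\) and \(u^-\). Nodal solutions therefore have more than twice the action of the groundstate. This \emph{energy doubling} is a basic tool in critical point theory for local problems; see \cite{Weth,CPW} for refinements. The subcritical Choquard equation \(-\Delta u+u = (I_\alpha\ast\abs{u}^r)\abs{u}^{r-2}u\) behaves in the opposite way for every \(\alpha\). There the attraction between \(u^+\) and \(u^-\) brings the nodal level below twice the groundstate level. The nodal level is achieved when \(r>2\), by Ghimenti and Van Schaftingen \cite{GVS}, and when \(r=2\), by Ghimenti, Moroz and Van Schaftingen \cite{GMVS}.

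Much less is known about \eqref{eqC}. Alves, Figueiredo and Molle \cite[lemma 2.3]{AFM} proved for \(p>2\) that
\begin{equation}
\label{eqAFM}
 \csol \ge 2^{\frac{p-2}{p-1}}c_0,
\end{equation}
and used this bound as a substitute for energy doubling. Almutairi and Gluck obtained an unbounded sequence of nodal solutions by means of symmetries (see the account in \cite{CZ}). Recently Chen and Zhang \cite{CZ} found, for \(p\ge2\), a nodal solution of least action among those that are invariant under \(O(k)\times O(\ell)\) on the sphere, a class in which compactness is restored. To our knowledge two questions have remained open: whether energy doubling holds for \eqref{eqC}, and whether a least action nodal solution exists without symmetry constraints.

The answers depend on the position of \(\alpha\) with respect to the Newtonian order \(2\).

\begin{theorem}
\label{thmExistence}
If \(N \ge 3\) and \(\alpha \in (2,N)\), then \eqref{eqC} has a nodal solution \(u\) such that
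\[
 c_0 < \A(u) = \csol < 2c_0.
\]
If in addition \(p \ge 2\), then \(\A(u) = \cnod \ge 2^{\frac{2p}{N(p-1)}}c_0\).
\end{theorem}

\begin{theorem}
\label{thmDoubling}
For every \(N \ge 3\) there exists \(\alpha_* \in (0,2)\) with the following property. If \(\alpha \in (0,2]\) and if either \(p \ge 2\) or \(\alpha \ge \alpha_*\), then every nodal solution \(u\) of \eqref{eqC} satisfies
\[
 \A(u) > 2c_0.
\]
When \(\alpha\in(0,2]\) and \(p \ge 2\), one has \(\cnod = 2c_0\), and this infimum is not achieved.
\end{theorem}

In the whole range \(p \ge 2\), which contains every \(\alpha\) when \(N = 3\) or \(4\), energy doubling thus holds if and only if \(\alpha \le 2\), and \(\cnod\) is achieved if and only if \(\alpha>2\). For the energy-critical Hartree equation, doubling holds in dimensions \(5\) and \(6\) and fails from dimension \(7\) on. Both theorems improve \eqref{eqAFM}, since \(2p/N > p-2\). We do not know whether doubling holds when \(N \ge 5\) and \(\alpha < \min(\alpha_*, N-4)\), nor whether \(\csol\) is achieved when \(\alpha \le 2\).

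The strategy comes from \cite{GMVS}. Instead of minimising over \(\Nnod\), one passes to the limit in a sequence of exact nodal solutions. A renormalisation shows that neither the positive nor the negative part vanishes, and a strict inequality between levels prevents them from separating. We use this scheme for a fixed \(\alpha\) in theorem~\ref{thmExistence}, and as \(\alpha \nearrow 2\) in theorem~\ref{thmDoubling}. Because of the dilations and of the exponents \(p<2\), the maximum principle argument of \cite{GMVS} is replaced by a pointwise bound on Riesz potentials. The same bound shows that the strict inequality is reversed when \(\alpha \le 2 \le p\).

Section~\ref{secInteraction} estimates the interaction between \(u^+\) and \(u^-\), and section~\ref{secLimits} studies limits of solutions. The theorems are proved in sections~\ref{secExistence} and~\ref{secDoubling}.

\section{Interaction between the positive and negative parts}
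\label{secInteraction}

We set \(\sigma = \frac{N}{N-2}\) and \(q = \frac{N+2}{N-2}\), and we denote by \(\omega_N\) the volume of the unit ball, so that \(A_2^{-1} = N(N-2)\omega_N\). For \(f,g \ge 0\) we write
\[
 X(f,g) = \int_{\R^N}(I_\alpha \ast f^p)\,g^p.
\]
Then \(\D(u) = \D(u^+)+\D(u^-)+2X(u^+,u^-)\). For \(u \ne 0\) we have
\begin{equation}
\label{eqMax}
 \max_{t \ge 0}\A(tu) = \Bigl(\frac12-\frac1{2p}\Bigr)\Bigl(\frac{\norm{u}^{2p}}{\D(u)}\Bigr)^{\frac1{p-1}}.
\end{equation}

Two opposite bubbles at distance \(R\) attract each other with strength \(R^{\alpha-N}\) and repel each other with strength \(R^{2-N}\). This gives a critical counterpart of \cite[proposition 2.4]{GVS}.

\begin{proposition}
\label{propStrict}
If \(\alpha>2\), then there exists \(w \in D\setminus\{0\}\), odd in \(x_N\), such that \(\max_{t\ge0}\A(tw) < 2c_0\).
\end{proposition}

\begin{proof}
Let \(U\) be a positive bubble centred at \(0\) which solves \eqref{eqC}, so that \(\norm{U}^2 = \D(U) = E\). Let \(U_\pm = U(\cdot \mp Re_N)\) and \(w = U_+-U_-\). Since \(-\Delta U>0\) and \(U \le CI_2\),
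\[
 0 < \eta := \scal{U_+}{U_-} \le C\int_{\R^N}(-\Delta U_+)\,I_2(\cdot+Re_N) = CU(2Re_N) \le C'R^{2-N}.
\]
In particular \(\norm{w}^2 \le 2E\). We have \(0 \le U_+^p-(w^+)^p \le pU_+^{p-1}U_-\) everywhere. By the equation for \(U_+\),
\[
 \D(w^+) \ge \D(U_+) - 2\int_{\R^N}(I_\alpha\ast U_+^p)\bigl(U_+^p-(w^+)^p\bigr) \ge E-2p\eta.
\]
The same bound holds for \(w^-\). For large \(R\), the functions \(w^\pm\) are bounded from below on \(B_1(\pm Re_N)\) by a positive constant, so that \(X(w^+,w^-) \ge cR^{\alpha-N}\) with \(c>0\). Hence
\[
 \D(w) \ge 2E - 4pC'R^{2-N} + 2cR^{\alpha-N} > 2E
\]
when \(R\) is large, and the conclusion follows from \eqref{eqMax}.
\end{proof}

Our upper bounds rely on the following pointwise estimate.

\begin{proposition}
\label{propPointwise}
Let \(\alpha\in(0,N)\), \(r>p\) and \(\theta = \frac{p-\sigma}{r-\sigma}\). Let \(\nu\) be a nonnegative measure and assume that \(0 \le g \le \varphi := I_2\ast\nu\) almost everywhere. If \(\varphi(y)<\infty\), then
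\[
 (I_\alpha\ast g^p)(y) \le A_\alpha\frac{N+\alpha}{\alpha}\bigl(\omega_N\varphi(y)^\sigma\bigr)^{1-\theta}
 \Bigl(\frac{r-\sigma}{r}\int_{\R^N}\frac{g(z)^r\,dz}{\abs{z-y}^{2N-r(N-2)}}\Bigr)^{\theta}.
\]
\end{proposition}

\begin{proof}
We may assume that \(y=0\). Let \(\tilde g(x) = \abs{x}^{2-N}g(x/\abs{x}^2)\) be the Kelvin transform of \(g\). The left-hand side equals \(A_\alpha\int\tilde g^p\), and the integral on the right-hand side equals \(J := \int\tilde g^r\). We may assume that \(0<J<\infty\). The Kelvin transform of \(\varphi\) is \(I_2\ast\tilde\nu\), where \(\tilde\nu\) is the image of \(\abs{z}^{2-N}\nu\) under the inversion. The mass of \(\tilde\nu\) is \(m = \varphi(0)/A_2\).

We use Talenti's sharp weak type estimate \cite{Talenti}: for every \(t>0\),
\begin{equation}
\label{eqWeak}
 \abs{\{I_2\ast\tilde\nu>t\}} \le Mt^{-\sigma},\qquad M = \omega_N(A_2m)^\sigma = \omega_N\varphi(0)^\sigma.
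\end{equation}
Let us recall its proof. If \(\tilde\nu\) is smooth and compactly supported, then \(\psi = \min(I_2\ast\tilde\nu,t)\) satisfies \(\norm{\psi}^2 = \int\psi\,d\tilde\nu \le tm\). The Schwarz symmetrisation of \(\psi\) equals \(t\) on a ball \(B_R\) with the same measure as \(\{I_2\ast\tilde\nu>t\}\). Since the capacity of \(B_R\) is \(R^{N-2}/A_2\), we get \(t^2R^{N-2}/A_2 \le tm\), which is \eqref{eqWeak}. The general case follows by approximation and Fatou's lemma.

For every \(\tau>0\), the layer cake formula and \eqref{eqWeak} give
\[
\begin{split}
 \int_{\R^N}\tilde g^p - \frac pr\tau^{p-r}J
 &= p\int_0^\infty\bigl(t^{p-1}-\tau^{p-r}t^{r-1}\bigr)\abs{\{\tilde g>t\}}\,dt\\
 &\le pM\tau^{p-\sigma}\Bigl(\frac1{p-\sigma}-\frac1{r-\sigma}\Bigr),
\end{split}
\]
because the integrand is nonpositive for \(t>\tau\). We choose \(\tau\) so that \(M\tau^{r-\sigma} = (r-\sigma)J/r\). Then \(\int\tilde g^p \le \frac{p}{p-\sigma}M\tau^{p-\sigma}\), and \(\frac{p}{p-\sigma} = \frac{N+\alpha}{\alpha}\).
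\end{proof}

When \(\alpha \le 2\), the interaction is controlled by the Sobolev deficits of the two parts. We set
\[
 \delta(v) = E^{1-p}\norm{v}^{2p} - H\abs{v}_{2^*}^{2p} \ge 0,\qquad
 \kappa = \frac{1}{p\,\Gamma(1+\frac\alpha2)}.
\]

\begin{proposition}
\label{propDeficit}
If \(\alpha\in(0,2]\), then for every \(u\in D\),
\[
 X(u^+,u^-) \le \kappa\sqrt{\delta(u^+)\,\delta(u^-)}.
\]
\end{proposition}

\begin{proof}
\resetclaim
Let \(f = u^+\), \(g = u^-\) and \(s = \alpha/2\). Both sides are homogeneous of degree \(p\) in \(f\) and in \(g\), so we may assume that \(\abs{f}_{2^*} = \abs{g}_{2^*} = 1\). We define
\[
 T_f = \norm{f}^2/S \ge 1,\qquad \beta_f = 1-1/T_f,\qquad \varepsilon_f = T_f-1,
\]
so that \(\delta(f) = H(T_f^p-1)\). The function \(F = I_2\ast f^q\) belongs to \(D\) and satisfies \(\scal{F}{v} = \int f^qv\) for \(v\in D\); in particular \(\norm{F}^2 \le 1/S\). Let
\[
 D_f = \{v\in D : v=0 \text{ almost everywhere on } \{f=0\}\},
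\]
and let \(F^\perp\) be the component of \(F\) orthogonal to this closed subspace. We define \(T_g,\beta_g,\varepsilon_g,G,D_g\) and \(G^\perp\) in the same way from \(g\).

\begin{claim}
\label{claimProjection}
One has \(S\norm{F^\perp}^2 \le \beta_f\) and \(S\int f^qG \le \sqrt{\beta_f\beta_g}\).
\end{claim}

\begin{proofclaim}
Since \(f\in D_f\) and \(\scal{F}{f} = 1\), the projection of \(F\) on \(D_f\) has norm at least \(1/\norm{f}\). Hence \(\norm{F^\perp}^2 \le 1/S-1/\norm{f}^2 = \beta_f/S\).

The gradient of a Sobolev function vanishes almost everywhere on its zero set, and \(fg=0\). Therefore \(D_f\perp D_g\). We also have \(F\perp D_g\) and \(G\perp D_f\). Thus \(\int f^qG = \scal{F}{G} = \scal{F^\perp}{G^\perp}\), and the second bound follows.
\end{proofclaim}

\begin{claim}
\label{claimMajorant}
There exists a nonnegative measure \(\nu\) such that \(\varphi = I_2\ast\nu \ge g\) and
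\[
 \int_{\R^N}(f\varphi)^\sigma \le \beta_f^{\frac{N}{2N+4}}\varepsilon_g^{\frac\sigma2}.
\]
\end{claim}

\begin{proofclaim}
Let \(\varphi\) be the element of least norm of the closed convex set \(\{v\in D : v\ge g\}\), and let \(w = \varphi-g\). For every \(v \ge g\) we have
\begin{equation}
\label{eqVI}
 \scal{\varphi}{v-\varphi} \ge 0.
\end{equation}
Hence \(\nu = -\Delta\varphi\) is a nonnegative measure, and \(\varphi = I_2\ast\nu>0\). Taking \(v = \varphi\pm w\) in \eqref{eqVI} gives \(\scal{\varphi}{w} = 0\). Since \(\abs{\varphi}_{2^*}\ge1\),
\[
 \norm{w}^2 = \norm{g}^2-\norm{\varphi}^2 \le S\varepsilon_g.
\]

We check that \(w\perp D_f\). Let \(v\in D_f\) be nonnegative and let \(k>0\). The function \(\varphi-\min(v/k,\varphi)\) lies above \(g\), so by \eqref{eqVI}
\[
 0 \ge \scal{\varphi}{\min(v/k,\varphi)} \ge \frac1k\int_{\{v<k\varphi\}}\nabla\varphi\cdot\nabla v.
\]
Multiplying by \(k\) and letting \(k\to\infty\), we get \(\scal{\varphi}{v}\le0\). The opposite inequality holds because \(\nu\ge0\). As \(D_f\) is spanned by its nonnegative elements, \(\varphi\perp D_f\). Since \(g\in D_g\), also \(w\perp D_f\).

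By claim~\ref{claimProjection}, \(\int f^qw = \scal{F^\perp}{w} \le \sqrt{\beta_f\varepsilon_g}\). By the Sobolev inequality, \(\int w^{2^*} \le \varepsilon_g^\sigma\). Since \(\varphi = w\) on \(\{f>0\}\), H\"older's inequality gives
\[
 \int_{\R^N}(f\varphi)^\sigma \le \Bigl(\int_{\R^N}f^qw\Bigr)^{\frac{N}{N+2}}\Bigl(\int_{\R^N}w^{2^*}\Bigr)^{\frac{2}{N+2}}
 \le \beta_f^{\frac{N}{2N+4}}\varepsilon_g^{\frac\sigma2}.\qedhere
\]
\end{proofclaim}

If \(\alpha<2\), proposition~\ref{propPointwise} with \(r=q\) and \(\theta=s\) gives
\[
 I_\alpha\ast g^p \le \Lambda\,\varphi^{(1-s)\sigma}G^s,\qquad
 \Lambda = A_\alpha\omega_N\frac{N+\alpha}{\alpha}\Bigl(\frac{2N(N-2)}{N+2}\Bigr)^s.
\]
If \(\alpha=2\), then \(\Lambda=1\) and this is an identity. With \(n = \frac N2+1\), the values of the constants and the log-convexity of \(\Gamma\) yield
\[
 \frac{\Lambda}{HS^s} = \frac{\Gamma(n+s)}{n^s\,\Gamma(n)\,\Gamma(1+s)} \le \frac{1}{\Gamma(1+s)} = p\kappa.
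\]
Since \(p = sq+(1-s)\sigma\), H\"older's inequality and the two claims imply that
\[
\begin{split}
 X(f,g) &\le \Lambda\Bigl(\int_{\R^N}f^qG\Bigr)^s\Bigl(\int_{\R^N}(f\varphi)^\sigma\Bigr)^{1-s}\\
 &\le p\kappa H(\beta_f\beta_g)^{\frac s2}\Bigl(\beta_f^{\frac{N}{2N+4}}\varepsilon_g^{\frac\sigma2}\Bigr)^{1-s}.
\end{split}
\]
We exchange \(f\) and \(g\) and take the geometric mean of the two bounds. As \(\varepsilon_f = \beta_fT_f\), this gives
\[
 X(f,g) \le p\kappa H\sqrt{\Theta_f\Theta_g},\qquad
 \Theta_f = \beta_f^{\,s+(1-s)\frac{N^2}{N^2-4}}\,T_f^{(1-s)\frac\sigma2}.
\]
The exponent of \(\beta_f\) is at least \(1\), and that of \(T_f\) is at most \(p/2\). Hence
\[
 \Theta_f \le (T_f-1)T_f^{\frac p2-1} \le (T_f-1)T_f^{\frac{p-1}2} \le \frac{T_f^p-1}{p} = \frac{\delta(f)}{pH},
\]
where the last inequality is \(p\sinh x\le\sinh px\) with \(T_f = e^{2x}\). The same bound holds for \(\Theta_g\), and the proposition follows.
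\end{proof}

Proposition~\ref{propDeficit} and \eqref{eqSharp} show that for \(\alpha\le2\) and every \(u\in D\),
\begin{equation}
\label{eqTwoParts}
 \D(u) \le E^{1-p}\bigl(\norm{u^+}^{2p}+\norm{u^-}^{2p}\bigr) - (1-\kappa)\bigl(\delta(u^+)+\delta(u^-)\bigr).
\end{equation}
We have \(\kappa<1\) when \(\alpha=2\). This also holds when \(p\ge2\), because \(\Gamma(1+s) = \Gamma(2+s)/(1+s)>1/2\) for \(s\in(0,1]\). If \(u\) is nodal, then \(u^\pm\) is not a bubble, and thus \(\delta(u^\pm)>0\).

\section{Limits of nodal solutions}
\label{secLimits}

We first prove that neither part of a nodal solution can vanish. This corresponds to \cite[claim 2]{GMVS}, but the function that we renormalise is a superharmonic majorant of the negative part.

\begin{proposition}
\label{propNonvanishing}
Let \(K\subset(0,N)\) be compact and let \(M>0\). There exists \(c>0\) such that if \(\alpha\in K\) and \(u\) is a nodal solution of \eqref{eqC} with \(\norm{u}\le M\), then \(\abs{u^\pm}_{2^*}\ge c\).
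\end{proposition}

\begin{proof}
The constants below depend only on \(N\), \(K\) and \(M\). Let
\[
 V = I_\alpha\ast\abs{u}^p,\qquad h_\pm = V(u^\pm)^{p-1},\qquad \varphi_\pm = I_2\ast h_\pm.
\]
By the Hardy--Littlewood--Sobolev and H\"older inequalities, \(\varphi_\pm\in D\) and
\begin{equation}
\label{eqPhiUpper}
 \norm{\varphi_\pm} \le C\abs{h_\pm}_{\frac{2N}{N+2}} \le C\abs{V}_{\frac{2N}{N-\alpha}}\abs{u^\pm}_{2^*}^{p-1} \le C'\abs{u^\pm}_{2^*}^{p-1}.
\end{equation}
The equation reads \(u = \varphi_+-\varphi_-\). Hence \(u^\pm\le\varphi_\pm\) and \(\abs{u}\le\varphi_++\varphi_-\). Proposition~\ref{propPointwise} with \(r=2^*\) and \(\theta=\alpha/N\) gives
\[
 V \le C(\varphi_++\varphi_-)^{\frac{N-\alpha}{N-2}}.
\]
On the set \(\{u<0\}\) we have \(\varphi_+<\varphi_-\), and therefore \(h_-\le C\varphi_-^q\) almost everywhere. The renormalised function \(v = \varphi_-/\norm{\varphi_-}\) then satisfies
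\[
 1 = \frac{1}{\norm{\varphi_-}^2}\int_{\R^N}h_-\varphi_- \le C\int_{\R^N}\varphi_-^{\frac4{N-2}}v^2 \le C'\norm{\varphi_-}^{\frac4{N-2}}.
\]
Together with \eqref{eqPhiUpper}, this bounds \(\abs{u^-}_{2^*}\) from below. The bound on \(u^+\) follows by replacing \(u\) with \(-u\).
\end{proof}

In the next statement the order of the potential may vary, and \(\A_\beta\) denotes the action of order \(\beta\). To \emph{rescale} a function \(u\) means to replace it by \(\lambda^{(N-2)/2}u(\lambda\cdot+a)\). This leaves \(\norm{u}\), \(\abs{u^\pm}_{2^*}\) and every \(\A_\beta(u)\) unchanged.

\begin{proposition}
\label{propSplitting}
Let \(\alpha_n\to\alpha\in(0,N)\) and let \(u_n\in D\) satisfy \(\A_{\alpha_n}'(u_n)\to0\) and \(\norm{u_n}^2\to L\in(0,\infty)\). After rescaling and passing to a subsequence, \(u_n\) converges weakly and almost everywhere to a nontrivial solution \(u\) of \eqref{eqC}, and \(v_n = u_n-u\) satisfies
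\[
 \lim_{n\to\infty}\D(v_n) = \lim_{n\to\infty}\norm{v_n}^2 = L-\norm{u}^2.
\]
Moreover, either \(v_n\to0\) in \(D\) or \(L-\norm{u}^2\ge E\). In particular, the convergence is strong if \(L<2E\).
\end{proposition}

\begin{proof}
We first show that \(\A_\alpha'(u_n)\to0\). Given \(w,v\in D\), we set \(d(x,y) = \abs{x-y}\,\abs{w(x)w(y)}^{1/(N-2)}\). For every \(\beta\in(0,N)\),
\[
 \A_\beta'(w)v = \scal{w}{v} - A_\beta\iint_{\{d>0\}}d(x,y)^{\beta-N}\abs{w(x)}^{2^*}\abs{w(y)}^{2^*-2}w(y)v(y)\,dx\,dy.
\]
Fix \(\epsilon>0\) such that \(\alpha\pm2\epsilon\in(0,N)\). If \(\abs{\beta-\alpha}\le\epsilon\), then
\[
 \abs{A_\beta d^\beta-A_\alpha d^\alpha} \le C\abs{\beta-\alpha}\bigl(d^{\alpha-2\epsilon}+d^{\alpha+2\epsilon}\bigr).
\]
The Hardy--Littlewood--Sobolev inequalities of orders \(\alpha\pm2\epsilon\) then show that \(\A_\beta'\to\A_\alpha'\) uniformly on bounded sets as \(\beta\to\alpha\).

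It follows that \(\D(u_n)\to L\), so that \(u_n\) does not tend to \(0\) in \(L^{2^*}(\R^N)\). A bounded sequence in \(D\) with this property has a rescaled subsequence with a nonzero weak limit \cite{Solimini}. We call this limit \(u\), and we may assume that the convergence holds almost everywhere.

Then \(\abs{u_n}^p\rightharpoonup\abs{u}^p\) in \(L^{2N/(N+\alpha)}\), and thus \(I_\alpha\ast\abs{u_n}^p\rightharpoonup I_\alpha\ast\abs{u}^p\) in \(L^{2N/(N-\alpha)}\). By Rellich's theorem, \(\abs{u_n}^{p-2}u_n\to\abs{u}^{p-2}u\) in \(L^{2N/(N+\alpha)}_{\mathrm{loc}}\). Hence \(u\) solves \eqref{eqC}.

By the Brezis--Lieb lemma in the form of \cite[section 2]{MVS}, \(\abs{u_n}^p-\abs{v_n}^p\to\abs{u}^p\) strongly in \(L^{2N/(N+\alpha)}\), while \(\abs{v_n}^p\rightharpoonup0\) in that space. Thus \(\D(u_n) = \D(u)+\D(v_n)+o(1)\). Since \(\D(u) = \norm{u}^2\), both limits equal \(\ell = L-\norm{u}^2\). By \eqref{eqSharp}, \(\ell\le E^{1-p}\ell^p\), so that \(\ell=0\) or \(\ell\ge E\). The last assertion follows from \(\norm{u}^2\ge E\).
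\end{proof}

\section{Proof of the existence theorem}
\label{secExistence}

We shall use an observation from \cite{GVS}. If \(p\ge2\), then the function
\[
 (\tau_+,\tau_-)\in[0,\infty)^2\mapsto\A\bigl(\tau_+^{1/p}w^+-\tau_-^{1/p}w^-\bigr)
\]
is concave, because \(2/p\le1\) and the kernel \(I_\alpha\) is positive definite. If \(w\in\Nnod\), then \((1,1)\) is a critical point of this function. Since \(\A(t_+w^+-t_-w^-)\) depends only on \(\abs{t_+}\) and \(\abs{t_-}\), it follows that
\begin{equation}
\label{eqConcave}
 \A(t_+w^+-t_-w^-) \le \A(w)\qquad\text{for \(p\ge2\), \(w\in\Nnod\) and \(t_\pm\in\R\)}.
\end{equation}

\begin{proof}[Proof of theorem~\ref{thmExistence}]
\resetclaim
We construct one nodal solution below the level \(2c_0\), pass to the limit in a minimising sequence of nodal solutions, and finally identify the level when \(p\ge2\). We note that if \(\A'(u_n)\to0\) and \(\A(u_n)\to c\), then \(\norm{u_n}^2\to Ec/c_0\). By proposition~\ref{propSplitting}, such a sequence has a strongly convergent rescaled subsequence whenever \(0<c<2c_0\).

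\begin{claim}
\label{claimBelow}
One has \(\csol<2c_0\).
\end{claim}

\begin{proofclaim}
By \eqref{eqSharp}, the restriction of \(\A\) to the subspace of functions that are odd in \(x_N\) has the mountain pass geometry. By proposition~\ref{propStrict}, its mountain pass level \(c\) lies in \((0,2c_0)\). Let \((u_n)\) be a Palais--Smale sequence of this restriction at the level \(c\). The gradient of \(\A\) at an odd function is odd, so \(\A'(u_n)\to0\) in the dual of \(D\). A rescaled subsequence therefore converges strongly to a solution \(u\ne0\) with \(\A(u)=c\). The identity \(\abs{u_n^+}_{2^*} = \abs{u_n^-}_{2^*}\) survives the rescaling and the limit, and thus \(u\) is nodal.
\end{proofclaim}

\begin{claim}
The infimum \(\csol\) is achieved, and \(\csol>c_0\).
\end{claim}

\begin{proofclaim}
Let \(u_n\) be nodal solutions such that \(\A(u_n)\to\csol\). By claim~\ref{claimBelow}, a rescaled subsequence converges strongly to a solution \(u\) with \(\A(u)=\csol\). By proposition~\ref{propNonvanishing}, \(u\) is nodal. In particular \(u\) is not a bubble, and so \(\A(u)>c_0\).
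\end{proofclaim}

\begin{claim}
If \(p\ge2\), then \(\csol = \cnod \ge 2^{\frac{2p}{N(p-1)}}c_0\).
\end{claim}

\begin{proofclaim}
We use a second minimax level, as was done in \cite{CZ} for symmetric functions. Let \(\Sigma\) be the unit sphere of \(D\). By \eqref{eqMax}, \(\Psi(v) = \max_{t\ge0}\A(tv)\) defines an even \(C^1\) function on \(\Sigma\). Let \(c_*\) be the infimum of \(\max_B\Psi\) over the compact symmetric sets \(B\subset\Sigma\) of Krasnoselskii genus at least \(2\).

If \(w\in\Nnod\), then the circle \(\Sigma\cap\operatorname{span}\{w^+,w^-\}\) is such a set. By \eqref{eqConcave} and claim~\ref{claimBelow},
\[
 c_* \le \cnod \le \csol < 2c_0.
\]
On every admissible set \(B\), the odd continuous function \(v\mapsto\abs{v^+}_{2^*}-\abs{v^-}_{2^*}\) has a zero \(v\). For this \(v\),
\[
 1 = \norm{v^+}^2+\norm{v^-}^2 \ge 2S\abs{v^+}_{2^*}^2 = 2^{2/N}S\abs{v}_{2^*}^2.
\]
By \eqref{eqSharp} and \eqref{eqMax}, it follows that \(c_*\ge2^{\frac{2p}{N(p-1)}}c_0>c_0\).

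The equivariant deformation lemma \cite[chapter II]{Struwe} provides \(v_n\in\Sigma\) such that \(\Psi(v_n)\to c_*\) and \(\D'(v_n)-2p\D(v_n)\scal{v_n}{\cdot}\to0\). The functions \(\D(v_n)^{-1/(2p-2)}v_n\) form a Palais--Smale sequence for \(\A\) at the level \(c_*\). Hence there is a solution \(u\) with \(\A(u)=c_*\).

Suppose that \(u\) has constant sign, say \(u\ge0\). Then \(u = I_2\ast((I_\alpha\ast u^p)u^{p-1})\) is positive. By the classification \cite{DY,GHPS} it is a bubble, so that \(\A(u)=c_0\), a contradiction. Thus \(u\) is nodal and \(\csol\le c_*\).
\end{proofclaim}

The theorem follows from the three claims.
\end{proof}

\section{Proof of energy doubling}
\label{secDoubling}

\begin{proof}[Proof of theorem~\ref{thmDoubling}]
\resetclaim
We treat first the exponents \(p\ge2\), then the Newtonian kernel in every dimension, and finally the limit \(\alpha\nearrow2\).

\begin{claim}
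\label{claimSuperlinear}
If \(\alpha\le2\) and \(p\ge2\), then \(\A>2c_0\) on \(\Nnod\), and \(\cnod=2c_0\).
\end{claim}

\begin{proofclaim}
Let \(w\in\Nnod\). We choose \(t_\pm>0\) such that \(v = t_+w^+-t_-w^-\) satisfies \(\norm{v^\pm}^2=E\). Since \(\kappa<1\), inequality \eqref{eqTwoParts} gives \(\D(v)<2E\). By \eqref{eqConcave},
\[
 \A(w) \ge \A(v) > E-\frac Ep = 2c_0.
\]

Conversely, let \(f\ne0\) be a nonnegative test function supported in \(\{x_N>0\}\), and let \(w(x) = f(x',x_N)-f(x',-x_N)\). By symmetry, the maximum of \(\A\) on the ray through \(w\) is achieved at a point of \(\Nnod\). Since \(\D(w)\ge2\D(f)\), formula \eqref{eqMax} gives \(\cnod\le2\max_{t\ge0}\A(tf)\). By density and translation invariance, the infimum of the right-hand side over \(f\) is \(2c_0\).
\end{proofclaim}

\begin{claim}
\label{claimNewton}
If \(\alpha=2\), then every nodal solution \(u\) satisfies \(\norm{u}^2>2E\), that is, \(\A(u)>2c_0\).
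\end{claim}

\begin{proofclaim}
Here \(p+1=2^*\) and \(E=S^{N/2}\). The function \(V = I_2\ast\abs{u}^p\) belongs to \(D\), and
\[
 -\Delta u = V\abs{u}^{p-2}u,\qquad -\Delta V = \abs{u}^p,\qquad \norm{V}^2 = \D(u) = \norm{u}^2.
\]
The functions \(\psi_\pm = (V\pm u)/2\) therefore satisfy
\[
 -\Delta\psi_\pm = \pm\abs{u}^{p-2}u\,\psi_\pm,\qquad \norm{\psi_+}^2+\norm{\psi_-}^2 = \norm{u}^2.
\]
Where \(\psi_\pm<0\) we have \(\pm u<0\). Testing the equation against \(\min(\psi_\pm,0)\) thus shows that \(\psi_\pm\ge0\). Since \(u=\psi_+-\psi_-\), it follows that \(u^\pm\le\psi_\pm\), and in particular \(\psi_\pm\ne0\). Testing against \(\psi_\pm\), we obtain
\[
 \norm{\psi_\pm}^2 \le \int_{\R^N}(u^\pm)^{p-1}\psi_\pm^2 \le \int_{\R^N}\psi_\pm^{2^*} \le \Bigl(\frac{\norm{\psi_\pm}^2}{S}\Bigr)^{\sigma}.
\]
Hence \(\norm{\psi_\pm}^2\ge S^{N/2}\). In the case of equality, \(\psi_\pm\) would be a positive bubble and would coincide with \(u^\pm\). This is impossible because \(u\) is nodal.
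\end{proofclaim}

\begin{claim}
\label{claimNear}
If \(\alpha<2\) is close enough to \(2\), then every nodal solution satisfies \(\A(u)>2c_0\).
\end{claim}

\begin{proofclaim}
We argue by contradiction. Let \(\alpha_n\nearrow2\), and let \(p_n\), \(E_n\) and \(\kappa_n\) be the corresponding constants. Assume that \(u_n\) is a nodal solution of \((\mathcal{C}_{\alpha_n})\) with \(\norm{u_n}^2\le2E_n\). The symbols \(p\), \(E\), \(H\) and \(\D\) refer to the order \(2\). We may assume that \(\norm{u_n}^2\to L\in[E,2E]\), and we apply proposition~\ref{propSplitting}.

If \(u_n\to u\) strongly, then \(u\) is nodal by proposition~\ref{propNonvanishing}, which contradicts claim~\ref{claimNewton}. Hence \(\norm{u}^2=E\), and both \(\norm{v_n}^2\) and \(\D(v_n)\) tend to \(E\). In particular \(u\) is a bubble, and we may assume that it is positive.

We next show that \(\norm{u_n^\pm}^2\to E\). Inequality \eqref{eqTwoParts} of order \(2\) gives
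\[
 E+o(1) \le E^{1-p}\bigl(\norm{v_n^+}^{2p}+\norm{v_n^-}^{2p}\bigr),\qquad \norm{v_n^+}^2+\norm{v_n^-}^2\to E.
\]
Since \(p>1\), one of the two parts of \(v_n\) tends to \(0\) along a subsequence. As \(u_n^-\le v_n^-\), proposition~\ref{propNonvanishing} shows that it must be \(v_n^+\). Then \(\liminf H\abs{v_n^-}_{2^*}^{2p}\ge E\) by \eqref{eqSharp}, that is, \(\liminf S\abs{v_n^-}_{2^*}^2\ge E\). Moreover
\[
 0 \le v_n^--u_n^- \le \min(u,v_n^-),
\]
and the right-hand side tends to \(0\) in \(L^{2^*}(\R^N)\) by dominated convergence. Hence \(\liminf\norm{u_n^-}^2\ge E\). By Fatou's lemma, \(\liminf\norm{u_n^+}^2\ge S\abs{u}_{2^*}^2=E\). Since \(L\le2E\), we conclude that
\[
 t_\pm := \norm{u_n^\pm}^2/E_n \to 1.
\]

Let \(\delta_\pm = \delta(u_n^\pm)>0\) and \(X = X(u_n^+,u_n^-)\), both computed with the order \(\alpha_n\), and let \(e_\pm = E_n(t_\pm^{p_n}-t_\pm)\). Testing the equation against \(u_n^\pm\) and using \eqref{eqSharp} and proposition~\ref{propDeficit}, we get
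\[
 e_\pm \ge \delta_\pm-X,\qquad 2X \le \kappa_n(\delta_++\delta_-).
\]
Since \(\kappa_n\to1/p<1\), for large \(n\) we have
\[
 e_++e_- \ge (1-\kappa_n)(\delta_++\delta_-)>0,\qquad e_\pm \ge -X \ge -C(e_++e_-),
\]
with \(C\) independent of \(n\). Thus \(\abs{e_\pm}\le(1+C)(e_++e_-)\). As \(t_\pm\to1\) and \(p_n\to p\), we also have \(E_n(t_\pm-1) = e_\pm\bigl(\frac1{p-1}+o(1)\bigr)\). Therefore
\[
 \norm{u_n}^2-2E_n = E_n(t_++t_--2) = (e_++e_-)\Bigl(\frac1{p-1}+o(1)\Bigr)>0
\]
for large \(n\), a contradiction.
\end{proofclaim}

Every nodal solution belongs to \(\Nnod\), so claim~\ref{claimSuperlinear} settles the case \(p\ge2\). Claims~\ref{claimNewton} and~\ref{claimNear} give the existence of \(\alpha_*\).
\end{proof}

The decomposition \(u=\varphi_+-\varphi_-\) in proposition~\ref{propNonvanishing} and the majorant in proposition~\ref{propDeficit} are related to the dual cone methods used for local energy bounds in \cite{GGS,Weth}. The comparison of \(u\) with \(V\) in claim~\ref{claimNewton} is a familiar device for positive solutions of elliptic systems \cite{QS}.

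\end{document}
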